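\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EEE}{\mathcal E}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{defi}{Definition}
\newtheorem*{remk}{Remark}

\begin{document}

\title[The wind-tree model: an elementary proof]{Periodic directions and
recurrence in the wind-tree model: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubert, Leli\`evre and Troubetzkoy showed that the periodic wind-tree
billiard whose obstacles have sides of the form odd/even has a dense set of
completely periodic directions and is recurrent in almost every direction.
We give a short self-contained proof. One periodic direction is written down
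explicitly; the others, and recurrence, come from the pigeonhole principle
and Lebesgue's density theorem. The method also gives their escape theorem
for sides of the form even/odd.
\end{abstract}

\keywords{Billiards, wind-tree model, periodic orbits, recurrence,
square-tiled surfaces}

\maketitle

\section{Introduction}

The wind-tree model, which goes back to Paul and Tatiana Ehrenfest
\cite{EhEh}, follows a point particle bouncing among fixed rectangular
obstacles in the plane. Hardy and Weber \cite{HaWe} put the obstacles on a
lattice and obtained recurrence for particular sizes and directions. Hubert,
Leli\`evre and Troubetzkoy \cite{HLT} then obtained it in almost every
direction, for a dense set of rational sizes, by finding many directions in
which all regular orbits close up.

Their proof rests on two substantial theorems. The first is McMullen's
theorem that every square-tiled surface of genus two with a single cone
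point has a one-cylinder direction. It comes from his work classifying
Teichm\"uller curves \cite{Mc} (see \cite{HuLe} for a prime number of
squares). The second is Sullivan's Khinchin theorem for cusps of Fuchsian
groups \cite{Su}. Avila and Hubert \cite{AH} later extended recurrence to all
sizes, through a criterion involving the Teichm\"uller flow on moduli space.
In subsequent work \cite{FH,Pa} this criterion is combined with the
genericity theorem of Chaika and Eskin \cite{CE}.

This note proves the main theorem of \cite{HLT} without any of these results.

\subsection{Statement of results}

For $0<a,b<1$, let $T_{a,b}$ be the plane minus the open $a\times b$
rectangles centered at the points of $\Z^2$, with sides parallel to the axes.
Let $\EEE$ be the set of pairs $(a,b)=(p/q,r/s)$ of reduced fractions in
$(0,1)$ with $p,r$ odd and $q,s$ even.

Directions are given by their slopes. A trajectory is \emph{regular} if it
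avoids the corners. A flow $\phi$ is \emph{recurrent} if for almost every
point $z$ there are times $t_j\to\infty$ with $\phi_{t_j}z\to z$.

\begin{theo}[{\cite[Theorem 1]{HLT}}]\label{billiard}
Let $(a,b)\in\EEE$. In the table $T_{a,b}$:
\begin{itemize}
\item the rational directions in which all regular trajectories are periodic
are dense in $\R$;
\item the billiard flow is recurrent, with respect to phase volume, in almost
every direction.
\end{itemize}
\end{theo}

The phase space of the billiard in a fixed direction is a translation surface
$X_{a,b}$ of infinite area, on which the billiard becomes a linear flow
$\phi^\theta$. A direction is \emph{completely periodic} if all its regular
orbits are closed. It is \emph{strongly parabolic} if, moreover, these orbits
fill infinitely many pairwise isometric cylinders. Theorem~\ref{billiard} is
thus contained in the main theorem of \cite{HLT}, which reads as follows.

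\begin{theo}[{\cite[Theorem 4]{HLT}}]\label{main}
Let $(a,b)\in\EEE$. On the surface $X_{a,b}$:
\begin{itemize}
\item the strongly parabolic rational directions are dense in $\R$;
\item the linear flow is recurrent in almost every direction.
\end{itemize}
\end{theo}

The same approach handles the set $\EEE'$ defined by the opposite parities:
$p,r$ even and $q,s$ odd. Write $\log_i$ for the $i$-fold iterated logarithm
and $f_k=\prod_{i=1}^k\log_i$.

\begin{theo}[{\cite[Theorems 2 and 6]{HLT}}]\label{parity}
Let $(a,b)\in\EEE'$. On $X_{a,b}$, and likewise in $T_{a,b}$:
\begin{itemize}
\item no direction is completely periodic;
\item a dense set of rational directions contains no periodic orbit;
\item for each $k\ge1$, almost every $\theta$ and almost every $z$,
\[
\limsup_{t\to\infty}\ \dist(\phi^\theta_tz,z)/f_k(t)=\infty .
\]
\end{itemize}
\end{theo}

The true polynomial rate of escape is now known to be $2/3$, by much deeper
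methods \cite{DHL}.

\subsection{Reader's guide}

Theorem~\ref{main} is proved in Section~\ref{sec:main}. From \cite{HLT} we
keep the compact quotient $Y$, the idea of closing an orbit with two mirror
symmetries, and the plan of following a periodic direction for one period.
The two deep inputs are replaced as follows.

In place of McMullen's theorem, Lemma~\ref{onecyl} exhibits a one-cylinder
direction, of slope $(1-b)/(a+\nu)$ for an explicit integer $\nu$. In this
direction a return map is a rotation, so only a greatest common divisor has
to be checked. The choice was suggested by the changes of cylinder
decomposition used in \cite{HuLe,Mc}; we have not found the formula in the
literature. Since the direction is explicit, a glance at parities also
replaces the appeal in \cite{HLT} to Kani's invariant \cite{Ka}.

In place of Sullivan's theorem, Lemma~\ref{dirichlet} applies the pigeonhole
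principle to the convergents of $\theta$. A density argument due to Cassels
\cite[Lemma 9]{Ca} then makes the constant in the approximation tend to zero.

Section~\ref{sec:parity} proves Theorem~\ref{parity} and is not needed for
Theorems \ref{billiard} and~\ref{main}.

\section{Background}

Throughout, $a=p/q$ and $b=r/s$ are reduced fractions in $(0,1)$, and
\[
c=q-p,\qquad d=s-r,\qquad n=qs-pr .
\]

\subsection{The surface $X$}

Stretch the plane by $q$ horizontally and by $s$ vertically. The table
becomes the complement $T$ of the $p\times r$ rectangles centered on
$\Lambda=q\Z\times s\Z$. Stretching preserves billiard trajectories,
multiplies slopes by $s/q$, changes distances by a bounded factor, and sends
isometric parallel cylinders to isometric cylinders. So we may work with $T$.

The surface $X$ consists of four copies of $T$, indexed by signs
$(\e_1,\e_2)$, with charts $(\e_1x,\e_2y)$. Along vertical sides of obstacles
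$\e_1$ is identified with $-\e_1$, and along horizontal sides $\e_2$ with
$-\e_2$. The linear flow $\psi^w$ of velocity $w=(v,u)$ on $X$ is the
billiard flow of velocity $(\e_1v,\e_2u)$, and area is phase volume. Up to a
constant change of speed, $\phi^\theta=\psi^{(1,\theta)}$.

\subsection{The square-tiled surface $Y$}

Let $G$ be the group of maps $(x,y)\mapsto(\pm x,\pm y)+\mu$ with
$\mu\in\Lambda$. It preserves $T$, hence acts on $X$, commuting with the
linear flows. The map $(x,y;\e_1,\e_2)\mapsto(\e_1x,\e_2y)\bmod\Lambda$ is a
covering with deck group $G$ (compare \cite{De,DHL}). Its image $Y$ is the
torus $\R^2/\Lambda$ with the obstacle removed and opposite sides of the hole
glued together.

With the origin at the upper right corner of the hole, $Y$ is the polygon
\[
\bigl([0,q]\times[0,d]\bigr)\cup\bigl([0,c]\times[d,s]\bigr)
\]
with facing sides glued (Figure~\ref{fig:L}). The corners form its only
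singular point. The midpoints of the horizontal and of the vertical sides of
the obstacles project respectively to
\[
E=(c+p/2,\,0)\qquad\text{and}\qquad F=(0,\,d+r/2).
\]
Reduction modulo $\Z^2$ makes $Y$ an $n$-sheeted covering of $\R^2/\Z^2$,
branched only over $0$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\draw[thick] (0,0)--(5.4,0)--(5.4,1.6)--(3,1.6)--(3,3)--(0,3)--cycle;
\draw[dashed] (0,1.6)--(3,1.6)--(3,0);
\draw[line width=2pt] (0,0)--(3,0);
\node[below] at (1.5,0) {$J$};
\node[above] at (1.5,3) {$c$};
\node[above] at (4.2,1.6) {$p$};
\node[right] at (5.4,0.8) {$d$};
\node[right] at (3,2.3) {$r$};
\fill (4.2,0) circle (2pt) node[below] {$E$};
\fill (0,2.3) circle (2pt) node[left] {$F$};
\draw (1.5,0.8) circle (2pt) node[right] {$A$};
\draw (4.2,0.8) circle (2pt) node[right] {$B$};
\draw (1.5,2.3) circle (2pt) node[right] {$C$};
\end{tikzpicture}
\caption{The surface $Y$. The points $A,B,C$ are used only in
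Section~\ref{sec:parity}.}
\label{fig:L}
\end{figure}

\subsection{Levels and cylinders}

For a primitive vector $w=(v,u)\in\Z^2$, define the \emph{level}
\[
\lambda_w(x,y)=vy-ux\in\R/\Z
\]
on $\R^2/\Z^2$, and pull it back to $Y$ and $X$. It is constant along
$\psi^w$ and vanishes at singular points. On the torus,
$\{\lambda_w\ne0\}$ is an annulus of orbits of period $1$. On $Y$ it is
therefore a union of annuli, each containing one closed orbit of level $1/2$.

\begin{defi}
We call $w$ a \emph{one-cylinder vector} if the points of level $1/2$ in $Y$
form a single orbit of $\psi^w$.
\end{defi}

In that case $\{\lambda_w\neq0\}$ is a single annulus of orbits of period
$n$. Each of its two boundary curves covers $\{\lambda_w=0\}$, and so passes
through the singular point. Thus the annulus is a maximal cylinder, and the
regular orbits, on $Y$ or on $X$, are exactly those of nonzero level.

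\subsection{The group $\Gamma$}

Let $\Gamma$ be the group of matrices $M\in\SL_2(\Z)$ with $M\equiv I\pmod2$
whose action on $\R^2/\Z^2$ lifts to a homeomorphism of $Y$. It has finite
index, because $\SL_2(\Z)$ permutes the finitely many isomorphism classes of
$n$-sheeted coverings of the punctured torus (this is the easy half of a
theorem of Gutkin and Judge \cite{GuJu}). A lift $g$ of $M$ satisfies
$\lambda_{Mw}\circ g=\lambda_w$. Hence $\Gamma$ preserves the set of
one-cylinder vectors.

\subsection{Continued fractions}

For an irrational number $\theta=[\alpha_0;\alpha_1,\dots]$ with convergents
$P_j/Q_j$, we have \cite{Kh}
\begin{equation}\label{cf}
M_j=\begin{pmatrix}Q_j&Q_{j-1}\\P_j&P_{j-1}\end{pmatrix}\in\SL_2(\Z)
\ \text{ for even $j$},\qquad
|Q_j\theta-P_j|<\frac1{Q_{j+1}} .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:main}

The hypothesis $(a,b)\in\EEE$ enters only through Lemma~\ref{closing}.

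\subsection{An explicit one-cylinder direction}

\begin{lemma}\label{onecyl}
Let $\nu$ be the product of the primes that divide $cd$ but not $ps$ (so
$\nu=1$ if there are none). Then $w_0=(p+\nu q,\,d)$ is a one-cylinder
vector.
\end{lemma}

\begin{proof}
Put $v=p+\nu q$ and $m=pd+rv=ps+\nu qr$. We first check that
$\gcd(m,cd)=1$, which also shows that $w_0$ is primitive. A prime dividing
both $ps$ and $qr$ divides $p$ and $r$, or else $q$ and $s$. In either case
it divides neither $c=q-p$ nor $d=s-r$. By the choice of $\nu$, each prime
factor of $cd$ therefore divides exactly one of $ps$ and $\nu qr$, and so
does not divide $m$.

Now follow an orbit of level $1/2$. Let $J=(0,c)$, viewed in the bottom side
of $Y$. Crossing the lower rectangle $[0,q]\times[0,d]$ changes the abscissa
by $v\equiv-c\pmod q$. If the new abscissa lies in $(c,q)$, the orbit is back
on the bottom side. If it lies in $(0,c)$, the orbit crosses the upper
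rectangle, which adds $rv/d$ modulo $c$, and arrives in $J$.

So every such orbit meets $J$. Starting from $x\in J$, its abscissas at
height $d$ are $x+q-c$, $x+q-2c$, \dots, until one falls in $(0,c)$. Since
$q\equiv p\pmod c$, the first return map to $J$ is the rotation
\[
x\longmapsto x+p+\frac{rv}{d}=x+\frac md\pmod c .
\]
The points of level $1/2$ in $J$ are the $(i+\frac12)/d$ with $i\in\Z/cd\Z$,
and the rotation adds $m$ to $i$. As $\gcd(m,cd)=1$, they all lie on one
orbit.
\end{proof}

Set $W=\pm\Gamma w_0$. Its elements are one-cylinder vectors congruent to
$w_0$ modulo $2$.

\subsection{Periodic orbits on $X$}

\begin{lemma}\label{closing}
Let $(a,b)\in\EEE$ and $w\in W$. Every regular orbit of $\psi^w$ on $X$ has
period $2n$, and the direction of $w$ is strongly parabolic.
\end{lemma}

\begin{proof}
Both coordinates of $w_0$, hence of $w=(v,u)$, are odd. So are $p$ and $r$.
Therefore
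\[
\lambda_w(E)=-u(c+p/2)=\tfrac12,\qquad \lambda_w(F)=v(d+r/2)=\tfrac12
\qquad\text{in }\R/\Z,
\]
and the unique orbit of level $1/2$ in $Y$ contains $E$ and $F$.

View any lift of this orbit as a billiard trajectory $\gamma:\R\to T$, with
$\gamma(0)$ above $E$ and $\gamma(t_0)$ above $F$, where $0<t_0<n$. Let
$\sigma\in G$ be the reflection in the vertical line through $\gamma(0)$, and
$\tau\in G$ the reflection in the horizontal line through $\gamma(t_0)$. The
law of reflection gives
\[
\gamma(-t)=\sigma\gamma(t)\qquad\text{and}\qquad
\gamma(2t_0-t)=\tau\gamma(t)
\]
near $t=0$ and $t=t_0$ respectively. These identities hold for all $t$, since
both sides are billiard trajectories. Hence
$\gamma(t+2t_0)=\tau\sigma\gamma(t)$. As $\tau\sigma\in G$, the time $2t_0$
is a period on $Y$, so $2t_0=n$. As $\tau\sigma$ is a half-turn, the lift has
period exactly $2n$.

Thus every component of the preimage in $X$ of the cylinder of $Y$ is a
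double cover of that cylinder. These components are isometric cylinders, and
they contain all regular orbits. There are infinitely many of them because
$X$ has infinite area.
\end{proof}

\subsection{Approximation by one-cylinder directions}

\begin{lemma}\label{dirichlet}
For every irrational $\theta$ there are a constant $K$ and vectors
$(v_j,u_j)\in W$ with $v_j\to+\infty$ and $v_j|v_j\theta-u_j|\le K$. In
particular, the slopes of the vectors in $W$ are dense in $\R$.
\end{lemma}

\begin{proof}
Infinitely many of the matrices $M_j$, $j$ even, lie in one coset $\Gamma M$.
For these $j$, the vector $(v_j,u_j)=M_j(M^{-1}w_0)$ belongs to $W$. It is a
fixed integer combination of the two columns of $M_j$. By \eqref{cf}, each
column $(v,u)$ satisfies $|v|\le Q_j$ and $|v\theta-u|\le1/Q_j$. Hence
\[
|v_j|=O(Q_j)\qquad\text{and}\qquad|v_j\theta-u_j|=O(1/Q_j).
\]
As $\theta$ is irrational, the second bound forces $|v_j|\to\infty$. Change
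signs to make $v_j$ positive.
\end{proof}

\begin{lemma}\label{cassels}
For almost every $\theta$ there are vectors $(v_j,u_j)\in W$ with
$v_j\to+\infty$ and $v_j|v_j\theta-u_j|\to0$.
\end{lemma}

\begin{proof}
For $\delta>0$, let $Z_\delta$ be the closed set of $\theta$ such that
$|\theta-u/v|\ge\delta/v^2$ for all $(v,u)\in W$ with $v>0$. Let
$\theta\in Z_\delta$ be irrational, and apply Lemma~\ref{dirichlet}. The
interval of radius $(K+\delta)/v_j^2$ around $\theta$ contains the open
interval of radius $\delta/v_j^2$ around $u_j/v_j$, which misses $Z_\delta$.
So $\theta$ is not a density point of $Z_\delta$. By Lebesgue's density
theorem, $Z_\delta$ has measure zero. Every irrational $\theta$ outside
$\bigcup_{i\ge1}Z_{1/i}$ has the required property.
\end{proof}

\subsection{Recurrence}

\begin{lemma}\label{follow}
Let $\theta\in\R$, let $w_j=(v_j,u_j)\in W$ with $v_j>0$, and let $N_j>0$ be
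such that $\delta_j=N_jv_j|v_j\theta-u_j|\to0$. Along a subsequence, almost
every $z\in X$ satisfies
\[
\dist\bigl(\phi^\theta_{N_jv_j}z,\ \psi^{w_j}_{N_j}z\bigr)\to0 .
\]
\end{lemma}

\begin{proof}
Choose the subsequence so that $\sum\delta_j<\infty$. The points of $Y$ where
$\lambda_{w_j}$ is within $\delta_j$ of $0$ have area at most $2n\delta_j$.
By the Borel--Cantelli lemma on $Y$, for almost every $z\in X$ and all large
$j$, the level $\lambda_{w_j}(z)$ is more than $\delta_j$ away from $0$.

The component of $\{\lambda_{w_j}\neq0\}$ containing $z$ is covered by a
straight strip in the plane. In time $N_jv_j$ the flow $\phi^\theta$ changes
the level by $\pm\delta_j$, so the orbit of $z$ stays in this strip. There,
the two points in the statement differ by the vector
$N_jv_j(1,\theta)-N_jw_j$, whose length is $\delta_j/v_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first point follows from Lemmas \ref{closing} and~\ref{dirichlet}. For
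the second, take $\theta$ and $w_j$ as in Lemma~\ref{cassels}, and apply
Lemma~\ref{follow} with $N_j=2n$. By Lemma~\ref{closing}, $\psi^{w_j}_{2n}$
is the identity almost everywhere. Hence, along a subsequence,
$\phi^\theta_{2nv_j}z\to z$ for almost every $z\in X$.
\end{proof}

\section{Proof of Theorem \ref{parity}}\label{sec:parity}

Now let $(a,b)\in\EEE'$, so that $p,r$ are even and $c,d$ are odd. The first
lemma uses the argument of \cite{HLT} with two centers of symmetry.

\begin{lemma}\label{drift}
For each primitive $w$, some orbit of level $1/2$ in $Y$, of period $\ell$
say, lifts only to trajectories satisfying
$\gamma(t+\ell)=\gamma(t)+\mu$ for some $\mu\in\Lambda\setminus\{0\}$.
\end{lemma}

\begin{proof}
Turning each of the three rectangles of Figure~\ref{fig:L} by $\pi$ about its
center defines an involution of $Y$ that reverses the flow. Its nonsingular
fixed points are $E$, $F$ and the centers $A,B,C$. Modulo $\Z^2$ we have
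$E\equiv F\equiv0$, while $A,B,C$ are $(\frac12,\frac12)$, $(0,\frac12)$,
$(\frac12,0)$. So $E$ and $F$ have level $0$, and at least one of $A,B,C$ has
level $1/2$. The involution reverses the closed orbit through that point.
Half a period later this orbit therefore meets a second fixed point, again
one of $A,B,C$.

The points of $T$ above $A,B,C$ form the three nonzero classes of
$\frac12\Lambda/\Lambda$. They are interior points of $T$ and centers of
half-turns in $G$. A lift $\gamma$ is thus reversed by the half-turns about
two distinct points $\gamma(0),\gamma(\ell/2)\in\frac12\Lambda$. Composing
them gives the claim, with $\mu=2(\gamma(\ell/2)-\gamma(0))$.
\end{proof}

The next lemma is the case of Sullivan's theorem that we need. It uses two
classical facts \cite{Kh}. First, for $\theta$ uniformly distributed in a
unit interval with integer endpoints, and given $\alpha_1,\dots,\alpha_j$,
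the number $[0;\alpha_{j+1},\dots]$ has conditional density at least $1/2$ on
$(0,1)$. Second, $\log Q_j=O(j)$ for almost every $\theta$.

\begin{lemma}\label{khinchin}
Let $k\ge1$. For almost every $\theta$ there are $(v_j,u_j)\in W$ with
$v_j\to+\infty$ and $v_j|v_j\theta-u_j|=O(1/f_{k+1}(v_j))$.
\end{lemma}

\begin{proof}
The set $M^{-1}W$ depends only on the coset $\Gamma M$, and its slopes are
dense by Lemma~\ref{dirichlet}. For each of the finitely many cosets, choose
in this set a vector with slope $[0;\beta_1,\dots,\beta_h]\in(0,1)$. Let $H$
be an even integer larger than all the lengths $h$.

For large $i$, put $j=iH$ and take the word $\beta$ attached to $\Gamma M_j$.
Let $\Omega_i$ be the event
\[
(\alpha_{j+1},\dots,\alpha_{j+h})=(\beta_1,\dots,\beta_h),\qquad
\alpha_{j+h+1}\ge if_k(i).
\]
It depends only on $\alpha_1,\dots,\alpha_{(i+1)H}$. Its conditional
probability given $\alpha_1,\dots,\alpha_{iH}$ is at least
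$\kappa/(if_k(i))$, for a constant $\kappa>0$. Since
$\prod_{i\ge i_0}(1-\kappa/(if_k(i)))=0$ for all large $i_0$, almost surely
infinitely many $\Omega_i$ occur.

When $\Omega_i$ occurs, $(v,u)=(Q_{j+h},P_{j+h})$ is, up to sign, the image
of the chosen vector under $M_j$. So it lies in $W$, and \eqref{cf} gives
\[
v|v\theta-u|\le1/\alpha_{j+h+1}\le1/(if_k(i)).
\]
Finally, $\log v=O(i)$ gives $f_{k+1}(v)=f_k(\log v)\log v=O(if_k(i))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parity}]
Irrational directions have no closed orbit, since $X$ covers the torus. With
Lemma~\ref{drift}, this gives the first point.

Let $w\in W$. On each component of $\{\lambda_w\ne0\}$ in $X$, the map
$\psi^w_n$ covers the identity of $Y$, so it agrees with a single element of
$G$. By Lemma~\ref{drift}, this element is a nonzero translation in
$\Lambda$. Hence every regular orbit satisfies
\begin{equation}\label{escape}
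\dist(\psi^w_{nm}z,z)\ge m\qquad(m=1,2,\dots),
\end{equation}
even when distance is measured in the plane. With Lemma~\ref{dirichlet}, this
gives the second point. The directions obtained are one-cylinder directions
of $Y$, as in \cite[Theorem 6]{HLT}.

For the third point, take $\theta$ and $w_j=(v_j,u_j)$ from
Lemma~\ref{khinchin}, and set
$m_j=\lceil f_k(v_j)\sqrt{\log_{k+1}v_j}\,\rceil$. Lemma~\ref{follow} applies
with $N_j=nm_j$. Put $t_j=nm_jv_j$. By \eqref{escape}, along a subsequence,
$\dist(\phi^\theta_{t_j}z,z)\ge m_j-o(1)$ for almost every $z$. Since
$\log t_j\sim\log v_j$, we have $f_k(t_j)\sim f_k(v_j)$, and so
$m_j/f_k(t_j)\to\infty$.
\end{proof}

\end{document}
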